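# Barrier Crossing under Chaotic Noise: A Sharp Formula Uniform in the Barrier Height

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hondou and Sawada considered a dissipative particle in a symmetric, piecewise linear periodic potential, and estimated its barrier crossing probability under chaotic noise from the unstable fixed points of the noise. In this paper we determine this probability, prefactor included, with a relative error that vanishes as the half period $L$ grows. The formula is uniform in the barrier height $h$. It holds from $h$ of order one, where the current is a small difference of two opposite fluxes, to $h$ of order $L$, where crossings are exponentially rare. We prove it for nonlattice noise generated by mixing expanding Markov maps and for the fully chaotic logistic map. For the tent and logistic maps we show that the direction of motion is the same throughout this range. We also find the height at which transport is fastest: for the tent map it tends to $0.160$, and the speed there is asymptotically $0.0678/L^2$.

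## I. Introduction

A chaotic sequence can imitate random noise very closely. The tent map, for example, has a uniform invariant density and a white spectrum. A multistable system can nevertheless tell the two apart, because a transition between its states depends on a long stretch of the driving sequence.

For thermal noise, reaction-rate theory gives the transition rate together with its prefactor [1]. For an overdamped particle in a periodic potential, a single formula gives the current at every barrier height. It rests on the Fokker–Planck equation, which has no exact counterpart for deterministic kicks.

Hondou and Sawada [2,3] found that tent map noise drives a particle in one direction through a symmetric potential. They attributed the crossing to a visit of the noise to an unstable fixed point $\eta^*$, at which the map has slope $\Lambda$. For a barrier of height $h$ and half width $L$ they obtained the approximation

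$$|P|\propto\Lambda^{-L/(|\eta^*|-h/L)} .\tag{1}$$

Later work has approached such problems from two ends. Near the diffusion limit, Chew and Ting [4] derived a directed current perturbatively. Currents driven by skewed random kicks are also well known [5,6]. For high barriers, large deviation theory gives rates with logarithmic accuracy. Kifer [7] treated smooth slow motions driven by hyperbolic maps. Deser *et al.* [8] recently discussed a chaotic Kramers law near the white noise limit and left its prefactor open. For a random walk with a single constant drift, the decay exponent [9], the constant for finite-state Markov increments [10], and small-drift corrections for independent increments [11] are classical.

In this paper we show that the net barrier crossing probability in the system of Ref. [3] is

$$P=\bigl(1+o(1)\bigr)\,A(h/L)\,\frac{e^{-\theta_+L}-e^{-\theta_-L}}{(1-e^{-\theta_+L})(1-e^{-\theta_-L})}\qquad(L\to\infty).\tag{2}$$

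The exponents $\theta_\pm$ are those which large deviation theory suggests. What is new is the asymptotic equality, with the prefactor $A$ identified, and its uniformity from $h\sim1$ to $h\sim L$. Logarithmic estimates cannot give this. For $h\sim1$ the two terms in the numerator agree up to order $1/L$, and the reflection of the particle at the corners of the potential contributes at that same order. We prove that the contributions of the bottom and the top cancel.

In Sec. II we describe the system. In Sec. III we treat gentle and finite slopes in turn, and combine them into a theorem which states Eq. (2) precisely. In Sec. IV we apply it to the tent and logistic maps and compare it with Eq. (1). Section V summarizes the results and their limits.

## II. System

The particle obeys

$$\frac{dx}{d\tau}=-\frac{\partial V}{\partial x}+\sum_n\eta_n\,\delta(\tau-n),\qquad V(x)=a\,\mathrm{dist}(x,2L\mathbb Z),\qquad a=\frac hL .\tag{3}$$

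Between kicks it slides toward the nearest bottom with speed $a$, and stops if it arrives. A particle exactly on a top falls to the right. The position just after the $n$th kick therefore satisfies

$$x_n=\Phi(x_{n-1})+\eta_n .\tag{4}$$

Here $\Phi(x+2L)=\Phi(x)+2L$, and on $[-L,L)$ the map $\Phi$ equals

$$W(x)=\mathrm{sgn}(x)\max(|x|-a,0).$$

Equation (4) is the exact solution of Eq. (3). Reference [3] approximates it by an Euler step, which differs from it within a distance $a$ of the bottoms.

We write the noise as $\eta_n=g(T^n\omega)$. The map $T$ is a topologically mixing one-sided subshift of finite type on a space $\Omega$. The point $\omega$ is drawn from the invariant Gibbs measure $\mu$ of a Hölder potential, and $g$ is Hölder continuous with $\mu(g)=0$. This includes the centered orbit of any mixing, piecewise $C^2$, uniformly expanding Markov map of an interval, started from its invariant density.

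We assume that the noise is *nonlattice*. This means that there are no real numbers $k\ne0$ and $\phi$ such that $k(\eta_1+\dots+\eta_n)-n\phi\in2\pi\mathbb Z$ whenever $T^n\omega=\omega$. We also take $0<a\le\max|g|<L$; on a steeper slope a particle at a bottom returns there after every kick. No step then exceeds $R_0=2\max|g|$.

Let $\beta(\omega')>0$ be the conditional probability of the preimage $\omega'$ given $T\omega'$, and define

$$\mathcal L_z\varphi(\omega)=\sum_{T\omega'=\omega}\beta(\omega')\,e^{zg(\omega')}\varphi(\omega').\tag{5}$$

We use three standard properties of these operators on Hölder functions (Ref. [12], Chaps. 2–4).

1. For real $t$, $\mathcal L_t$ has a simple leading eigenvalue $e^{\Gamma(t)}$, a positive eigenfunction $r_t$, and an eigenmeasure $\nu_t$ of full support, all analytic in $t$. With $\mu(r_t)=\nu_t(r_t)=1$, one has $e^{-n\Gamma(t)}\mathcal L_t^n\varphi\to\nu_t(\varphi)r_t$ uniformly for continuous $\varphi$. Moreover $\Gamma'(t)=\nu_t(gr_t)$, $r_0=1$ and $\nu_0=\mu$.
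2. For nonlattice noise, $\Gamma''>0$.
3. For nonlattice noise and real $k\neq0$, the spectral radius of $\mathcal L_{t+ik}$ is less than $e^{\Gamma(t)}$.

The function $\Gamma$ generates the cumulants per kick of $S_n=\eta_1+\dots+\eta_n$:

$$\Gamma(t)=\frac{\sigma^2t^2}{2}+\frac{\kappa t^3}{6}+O(t^4),\qquad \sigma^2=\lim\frac{\langle S_n^2\rangle}{n},\quad \kappa=\lim\frac{\langle S_n^3\rangle}{n}.\tag{6}$$

As $t$ runs from $0$ to $\infty$, $\Gamma(\pm t)/t$ increases strictly from $0$ to a limit $a_\pm$. For $0<a<a_\pm$ we define $\theta_\pm(a)>0$ by

$$\Gamma(\pm\theta_\pm)=a\,\theta_\pm ,\tag{7}$$

and for $a\ge a_\pm$ we put $\theta_\pm=\infty$. We abbreviate $e_\pm=e^{-\theta_\pm L}$. For small $a$, Eq. (6) gives

$$\theta_\pm=\frac{2a}{\sigma^2}\mp\frac{4\kappa a^2}{3\sigma^6}+O(a^3).\tag{8}$$

## III. Derivation of the barrier crossing probability

The map $x_0\mapsto x_n$ is nondecreasing and commutes with translation by $2L$. Hence $x_n+2L$, started from $x_0=0$, is subadditive. By Kingman's theorem, $\langle v\rangle=\lim x_n/n$ exists almost surely and in mean, and is a constant independent of $x_0$. The net barrier crossing probability per kick is

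$$P=\frac{\langle v\rangle}{2L}.\tag{9}$$

Its sign gives the direction of motion.

Below, the noise is fixed and limits are taken along an arbitrary sequence of pairs $(a,L)$ with $L\to\infty$. The letter $C$ denotes constants that do not change along the sequence.

### A. Reversal of the order of the kicks

A chaotic sequence read backward is a random Markov chain. We first show that reversing the kicks does not change the velocity. This is an instance of Siegmund's duality [13], and is related to Reimann's supersymmetry of ratchets [14].

Let $0<z\le2L$. The smallest $x$ with $\Phi(x)\ge z$ is $z+a$ if $z\le L-a$, is $L$ if $|z-L|\le a$, and is $z-a$ if $z\ge L+a$. In each case it equals $L-\Phi(L-z)$. By periodicity, for all $x$ and $y$,

$$\Phi(x)+y\ge L\iff x+\Phi(y)\ge L .\tag{10}$$

Let $x_0=0$ and $y_j=\Phi(y_{j-1})+\eta_{n+1-j}$. Using Eq. (10) $n$ times, we find that $\Phi(x_n)+y_0\ge L$ if and only if $y_n\ge L$. The difference $y_n-y_0$ is the same for all $y_0\in2L\mathbb Z$. It follows that $|\Phi(x_n)-y_n|<2L$ when $y_0=0$, and so $\langle v\rangle=\lim\langle y_n\rangle/n$.

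The sequence $\omega_j=T^{n+1-j}\omega$ is a stationary Markov chain which jumps to the preimage $\omega'$ with probability $\beta(\omega')$. Thus $(y_j,\omega_j)$ is a Markov chain with transition operator

$$\mathcal M\psi(x,\omega)=(\mathcal K\psi)(\Phi(x),\omega),\qquad \mathcal K\psi(x,\omega)=\sum_{T\omega'=\omega}\beta(\omega')\,\psi\bigl(x+g(\omega'),\omega'\bigr).\tag{11}$$

From now on we work with this chain, and we shall need the functions

$$E_t(x,\omega)=e^{tx}r_t(\omega),\qquad s_t=\frac{E_t-1}{t}.$$

They satisfy $\mathcal KE_t=e^{\Gamma(t)}E_t$. The function $s_t$ is analytic at $t=0$, where $s_0=x+\partial_tr_t|_{t=0}$ and $\mathcal Ks_0=s_0$.

Since $\Phi$ is discontinuous, we define the stationary state by a fixed Banach limit, written LIM. For a bounded Borel function $\psi$ that decays exponentially in $|x|$, put

$$\Pi(\psi)=\operatorname*{LIM}_{n\to\infty}\ \frac1n\sum_{j<n}\Bigl\langle\sum_{i\in\mathbb Z}\psi(y_j+2iL,\omega_j)\Bigr\rangle .\tag{12}$$

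This functional is positive, linear and $2L$-periodic. It gives mass one to each period, with $\omega$-marginal $\mu$. We write $\Pi[c,c')$ for the mass of $[c,c')\times\Omega$.

If a bounded function $\psi$ tends exponentially fast to constants $\psi(\pm\infty)$ as $x\to\pm\infty$, then

$$\Pi(\mathcal M\psi-\psi)=\bigl[\psi(+\infty)-\psi(-\infty)\bigr]P .\tag{13}$$

To see this, sum the translates of $\psi$, subtracting from each its limiting constant. The sum is $[\psi(+\infty)-\psi(-\infty)]\,x/2L$ plus a bounded function, and the time average in Eq. (12) telescopes.

For a locally bounded function $H$, define its flux through the point $c$ by

$$F_c(H)=\Pi\bigl(\mathcal M(H1_{x\ge c})-1_{x\ge c}\,\mathcal MH\bigr).$$

The integrand vanishes for $|x-c|>R_0$. Equation (13), applied to $1_{x\ge c}$ and to $H1_{[c,c')}$, gives

$$F_c(1)=P,\qquad F_{c'}(H)-F_c(H)=\Pi\bigl(1_{[c,c')}(\mathcal MH-H)\bigr).\tag{14}$$

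### B. Invariant measures on a uniform slope

On a uniform slope the transition operator is $\mathcal Q\psi(x,\omega)=(\mathcal K\psi)(x-a,\omega)$. We classify its invariant measures by a Fourier argument of Choquet–Deny type, familiar from renewal theory [15].

Let $\Gamma(t)=at$, where $t=a=0$ is allowed. Let $m$ be a positive measure on $\mathbb R\times\Omega$ with $m[c,c+1]\le Ce^{-tc}$ for all $c$. Suppose that $m(\mathcal Q\psi)=m(\psi)$ for every continuous $\psi$ of compact support.

Take a Hölder function $\varphi$ and $\chi\in C_c^\infty(\mathbb R\setminus\{0\})$, and put

$$\psi=\int e^{(t+ik)x}\,\chi(k)\,\bigl(1-e^{-a(t+ik)}\mathcal L_{t+ik}\bigr)^{-1}\varphi\;dk .$$

By property 3 the inverse exists, and it is smooth in $k$. Hence $|\psi|\le Ce^{tx}/(1+x^2)$, and the invariance of $m$ extends to $\psi$ by dominated convergence. Now

$$\psi-\mathcal Q\psi=e^{tx}\varphi\int e^{ikx}\chi(k)\,dk .$$

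The $x$-marginal of $e^{tx}\varphi\,m$ therefore has its Fourier transform supported at $k=0$, so it has a polynomial density. Its mass on unit intervals is bounded, so this density is constant.

It follows that $m=e^{-tx}dx\,\nu(d\omega)$ for some measure $\nu$. Invariance now reads $\nu(\mathcal L_t\varphi)=e^{\Gamma(t)}\nu(\varphi)$, and property 1 gives

$$m=\rho\,e^{-tx}\,dx\,\nu_t(d\omega)\quad\text{for some constant }\rho\ge0 .\tag{15}$$

We shall pass to limits by the following form of the portmanteau theorem. Let positive functionals $m_j$ converge to $m$ on continuous functions of compact support. Let the functions $\psi_j$ be uniformly bounded and vanish outside a fixed compact set. Suppose that, for $m$-almost every $z$, $\psi_j(z_j)\to\psi(z)$ whenever $z_j\to z$. Then $m_j(\psi_j)\to m(\psi)$.

This is proved by enclosing the $\psi_j$ between continuous functions, so the $m_j$ need not be countably additive. In our applications the exceptional set contains only countably many $x$ for each $\omega$. It is therefore null for the measure (15).

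### C. Gentle slopes

In this subsection $a\to0$, and $h=aL$ is arbitrary. Put

$$\theta=\min\theta_\pm,\qquad \bar e=e^{-\theta L},\qquad w(c)=e^{-\theta\,\mathrm{dist}(c,2L\mathbb Z)},$$

$$\rho(c)=\Pi[c,c+1),\qquad N=\sup_c\frac{\rho(c)}{w(c)} .$$

*Local form of the stationary state.* Choose any sequence of points $c$, shift $\Pi$ so that $c$ becomes the origin, and divide by $Nw(c)$. The result gives mass at most $e^{\theta|c'|}$ to $[c',c'+1)$. Since $\theta\to0$ and $|\Phi(x)-x|\le a\to0$, every limit point satisfies the hypotheses of Sec. III B with $t=a=0$. Every limit point is thus a multiple of $dx\,\mu(d\omega)$.

Two estimates follow, both uniform in $c$. The first is $\Pi[c-a,c+a]=o(Nw(c))$. The second holds whenever $H$ converges locally uniformly to a continuous function $H_0$:

$$F_c\bigl(H(\cdot-c)\bigr)=\rho(c)\int\mu(d\omega)\int_0^{g(\omega)}H_0(x,\omega)\,dx+o(Nw(c)).\tag{16}$$

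For $H_0=s_t$ the double integral equals

$$\frac{e^{\Gamma(t)}-1}{t^2}=\frac{\sigma^2}{2}+\frac{\kappa t}{6}+O(t^2).$$

Let $s_\pm=s_{\pm\theta_\pm}$ and $K_\pm(c)=F_c(s_\pm(\cdot-c))$. We apply Eq. (16) to $s_\pm\to s_0$, and also to $(s_+-s_-)/(\theta_++\theta_-)\to\partial_ts_t|_{t=0}$. This gives

$$K_\pm(c)=\frac{\sigma^2}{2}\rho(c)+o(Nw(c)),\qquad K_-(c)=\gamma K_+(c)+o(aNw(c)),\tag{17}$$

where $\gamma=1-\kappa(\theta_++\theta_-)/3\sigma^2$. The factor $\gamma=1+O(a)$ is the corner correction. The essential point is that it has the same value at the bottom and at the top.

*Conservation along the slopes.* By Eq. (7), $\mathcal Ms_+=s_+$ on $[a,L)$ and $\mathcal Ms_-=s_-$ on $[-L,-a]$. On $|x|<a$ the differences $\mathcal Ms_\pm-s_\pm$ are $O(a)$, and this region has mass $o(N)$. We use Eq. (14) together with

$$s_t(x-c)=e^{-tc}s_t(x)-\frac{1-e^{-tc}}{t}.$$

Writing $K=K_+(0)$, we obtain for $0\le c\le L$

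$$\begin{aligned}K_+(c)&=e^{-\theta_+c}\,[K+o(aN)]-P\,\ell_+(c),\\ K_-(-c)&=e^{-\theta_-c}\,[\gamma K+o(aN)]+P\,\ell_-(c),\end{aligned}\qquad \ell_\pm(c)=\frac{1-e^{-\theta_\pm c}}{\theta_\pm}.\tag{18}$$

Let $\ell_\pm=\ell_\pm(L)$. These two lengths tend to infinity, and their ratio tends to one. By periodicity and Eq. (17),

$$K_-(-L)=K_-(L)=\gamma K_+(L)+o(aN\bar e).$$

Inserting Eq. (18), we get

$$(\gamma\ell_++\ell_-)\,P=\gamma K\,(e_+-e_-)+o(aN\bar e).\tag{19}$$

Thus $\gamma$ multiplies $e_+$ and $e_-$ alike, and it drops out at leading order.

*Normalization.* Equation (17) gives $K=O(N)$, and Eq. (19) gives $|P|\ell_\pm\le\bar e\,(|K|+o(N))$. Since $\bar e\le w(c)$, Eqs. (17) and (18) imply

$$\frac{\sigma^2}{2}\rho(c)\le w(c)\,\bigl(2|K|+o(N)\bigr).$$

Taking the supremum over $c$ shows that $N=O(|K|)$.

By Eq. (8), $|e_+-e_-|\le Cah\,\bar e$ and $\bar e\le e^{-h/C}$. Equation (19) therefore also gives

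$$L\,|P|\,\ell_\pm\le CN\,h(1+h)\,\bar e=O(N).$$

We now sum the first relation in Eq. (17) over the integers $c\in[-L,L)$, using Eq. (18). The masses $\rho(c)$ add up to $1+O(N)$, and the terms containing $P$ add up to $O(N)$. Hence

$$\frac{\sigma^2}{2}=K(\ell_++\ell_-)+o(N\ell_+).$$

Since $N=O(|K|)$, this means $K\sim\sigma^2/4\ell_+$. We insert this into Eq. (19) and use $\theta_+\theta_-\sim4a^2/\sigma^4$. The result for gentle slopes is

$$P=\frac{a^2}{2\sigma^2}\;\frac{(1+o(1))(e_+-e_-)+o(a\bar e)}{(1-e_+)(1-e_-)}\qquad(a\to0,\ L\to\infty).\tag{20}$$

### D. Finite slopes

In this subsection $a\to a_*>0$. We reduce the problem to a single barrier and a single well.

*Separation of the two directions.* A single barrier at the origin has the transition operator $\mathcal B\psi(x,\omega)=(\mathcal K\psi)(x\pm a,\omega)$, with the upper sign for $x\ge0$. Let $q(x,\omega)$ be the probability that this chain tends to $+\infty$, and let $\bar q=\mathcal Kq$. Both functions are nondecreasing in $x$, and $\mathcal Bq=q$.

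For $0<t<\theta_+(a_*)$ we have $\mathcal QE_t=e^{\Gamma(t)-at}E_t$, with a factor that is eventually bounded away from one from below it. The $\mathcal Q$ chain therefore tends to $-\infty$, and its expected number of visits to any unit interval is bounded. The probability that it ever rises by $c$ is at most $Ce^{-tc}$. Together with the mirror image of this argument, we obtain

$$q\le Ce^{tx}\quad(0<t<\theta_+(a_*)),\qquad 1-q\le Ce^{-tx}\quad(0<t<\theta_-(a_*)).\tag{21}$$

We apply Eq. (13) to $q(x-L,\omega)$. For $a\le x\le2L-a$ the periodic potential and a single barrier at $L$ produce the same step. This gives the exact decomposition $P=p_+-p_-$, with

$$\begin{aligned}p_+&=\Pi\bigl(1_{x<a}\,[\bar q(\Phi(x)-L,\omega)-\bar q(x-a-L,\omega)]\bigr),\\ p_-&=\Pi\bigl(1_{x>2L-a}\,[\bar q(x+a-L,\omega)-\bar q(\Phi(x)-L,\omega)]\bigr).\end{aligned}\tag{22}$$

Each period has mass one, so Eq. (21) yields

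$$0\le p_\pm\le Ce^{-tL}\qquad\text{for every }0<t<\theta_\pm(a_*).\tag{23}$$

We now suppose that $a_*<a_+$, write $\theta=\theta_+(a)$, and evaluate $p_+$. The evaluation of $p_-$ for $a_*<a_-$ is the mirror image; the convention at a top plays no role in it.

*Escape from the top.* Some $t>0$ satisfies $\Gamma(t)>a_*t$, and then $e^{-nat}\mathcal L_t^n1\to\infty$ uniformly. For any $R$ there is thus an $n$ such that, from every $\omega$, some sequence of $n$ kicks has sum greater than $na+R$. This sequence has probability at least $(\min\beta)^n$, and it moves the $\mathcal B$ chain to the right by more than $R$.

From far enough to the right, the chain never returns to a given bounded interval with probability at least $1/2$. Consequently $q\ge1/C$ for $x\ge0$. Moreover, the expected number of visits to any fixed bounded interval is bounded, uniformly in the starting point.

*The barrier factor.* The function $E_\theta$ is a martingale for the $\mathcal Q$ chain. By optional stopping, the probability of ever rising by $c\ge0$ lies between $e^{-\theta c}/C$ and $Ce^{-\theta c}$. Hence

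$$E_\theta/C\le q\le CE_\theta\qquad(x<0).\tag{24}$$

To find the limit of $q/E_\theta$, take any starting points $z$ whose $x$-coordinate tends to $-\infty$. Define

$$m(\psi)=\frac1{E_\theta(z)}\sum_{n\ge0}\mathcal Q^n\psi(z).$$

The bounds on rising and on visits give $m[c,c+1]\le Ce^{-\theta c}$. If $|\psi|\le CE_{\theta/2}$, then $\mathcal Q^n\psi\to0$ geometrically, and so

$$m(\psi-\mathcal Q\psi)=\frac{\psi(z)}{E_\theta(z)}.\tag{25}$$

We use Eq. (25) three times.

First take $\psi$ continuous with compact support. The right side eventually vanishes, so every limit point of $m$ has the form (15), with $t=\theta_+(a_*)$.

Next take $\psi=E_\theta1_{x<0}$. The right side is one, and

$$\psi-\mathcal Q\psi=\sum_{T\omega'=\omega}\beta(\omega')\,E_\theta\bigl(x-a+g(\omega'),\omega'\bigr)\bigl[1_{x<0}-1_{x<a-g(\omega')}\bigr].$$

The integral of this function against $e^{-\theta x}dx\,\nu_\theta$ is $\nu_\theta((g-a)r_\theta)=\Gamma'(\theta)-a$. The constant in Eq. (15) is therefore $1/(\Gamma'(\theta)-a)$, evaluated at $a_*$.

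Finally take $\psi=q$, for which

$$q-\mathcal Qq=1_{x\ge0}\,[\bar q(x+a,\omega)-\bar q(x-a,\omega)].$$

We must check the continuity required in Sec. III B. For each $\omega$, only countably many $x$ can be carried exactly onto the top by the $\mathcal B$ chain of slope $a_*$. At any other point, the law of the first $n$ steps is continuous in $(x,\omega,a)$. Since $q=\mathcal B^nq$, the chain leaves every bounded interval, and Eq. (21) is uniform in $a$, the function $q$ is also continuous in $(x,\omega,a)$ there. Large $x$ contribute little, because $m[c,c+1]\le Ce^{-\theta c}$.

We conclude that $q/E_\theta\to b(a_*)$ as $x\to-\infty$ and $a\to a_*$, uniformly in $\omega$, where

$$b(a)=\frac1{\Gamma'(\theta)-a}\int_0^\infty dx\,e^{-\theta x}\int\bigl[\bar q(x+a,\omega)-\bar q(x-a,\omega)\bigr]\nu_\theta(d\omega).\tag{26}$$

This constant is positive by Eq. (24).

*Concentration near the bottom.* Let $U$ be the expected number of visits of the $\mathcal B$ chain to $[-R_0,R_0]$. Then $U-\mathcal BU=1_{|x|\le R_0}$, and $U\le Ce^{-t|x|}$ for some $t>0$. Applying Eq. (13) to $U(x-L,\omega)$, as we did for $q$, gives

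$$\Pi[L-R_0,L+R_0]=O(e^{-tL}).$$

Next apply Eq. (14) to $s_0$. We have $\mathcal Ms_0-s_0=-a$ on $[a,L)$, and $F_c(s_0)=cP+O(\Pi[c-R_0,c+R_0])$. Hence, for $a\le c<L$,

$$a\,\Pi[c,L)\le L|P|+C\,\Pi[L-R_0,L+R_0]+C\,\Pi[c-R_0,c+R_0].$$

The first term tends to zero by Eq. (23), and the second by the estimate just obtained. For any large $R$, the third is at most $C/R$ for some $c\le R$. The left half of the well is treated in the same way.

The restrictions of $\Pi$ to $[-L,L)$ are therefore tight. Since $W$ is continuous, each limit point is a stationary probability measure for the single well, that is, for Eq. (11) with $W$ in place of $\Phi$.

*The well factor.* We show that this stationary measure is unique. Stationarity says that the conditional law of $x$ given $\omega$ is the image, under $x\mapsto W(x)+g(\omega)$, of the conditional law given $T\omega$. This map is continuous and nondecreasing. Every conditional quantile is therefore a measurable solution of

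$$X(\omega)=g(\omega)+W\bigl(X(T\omega)\bigr)\qquad\mu\text{-almost everywhere}.\tag{27}$$

Any solution satisfies $|X|<a$ on a set of positive measure. Otherwise $W(X)=X\pm a$ almost everywhere. With $k=\pi/a$, the function $\varphi=e^{-ikX}$ would then satisfy $e^{ikg}\varphi=-\varphi\circ T$, and hence $\mathcal L_{ik}\varphi=-\varphi$. This is impossible, because $\mathcal L_{ik}$ is a contraction of $L^1(\mu)$ whose powers tend to zero on the dense set of Hölder functions.

Two solutions satisfy $|X-X'|\le|X-X'|\circ T$, so $|X-X'|$ is constant by ergodicity. Where $|X|<a$, the map $W$ strictly reduces any positive distance. The constant is therefore zero. Thus Eq. (27) has exactly one solution, and the stationary measure is the law of $(X(\omega),\omega)$. We define

$$\alpha(a)=\int\Bigl[e^{\theta(W(X)+a)}-e^{\theta X}\Bigr]r_\theta\,d\mu .\tag{28}$$

The expression in brackets is a bounded continuous function of $X$. It vanishes for $X\ge a$ and is positive for $X<a$, so $\alpha>0$.

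*The product.* The limit of $q/E_\theta$ gives, uniformly for $y\le a$,

$$\bar q(y-L,\omega)=\bigl(b(a_*)+o(1)\bigr)\,e^{\theta(y+a-L)}\,r_\theta(\omega).$$

Inserting this into Eq. (22), we find

$$e^{\theta L}p_+=b(a_*)\,\Pi\Bigl(1_{x<a}\bigl[e^{\theta(\Phi(x)+a)}-e^{\theta x}\bigr]r_\theta\Bigr)+o(1).$$

The region $x<-L$ contributes $O(e^{-\theta L})$ to the $\Pi$-average, and the rest of that average converges to $\alpha(a_*)$. Put $A_+=\alpha\,b$, and let $A_-$ be the same quantity for the noise $-g$. The result for finite slopes is

$$p_\pm=\bigl(A_\pm(a_*)+o(1)\bigr)\,e^{-\theta_\pm(a)L}\qquad\bigl(a\to a_*\in(0,a_\pm),\ L\to\infty\bigr).\tag{29}$$

Like the constants of implicit renewal theory [16], $A_\pm$ are expectations in auxiliary systems which do not contain $L$.

### E. Formula uniform in the barrier height

We now join Eqs. (20) and (29). Wherever $\theta_+\ne\theta_-$, let $A(a)$ be that one of $A_\pm(a)$ which belongs to the smaller exponent.

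Equation (29) holds along every sequence $a\to a_*$. Taking $L$ sufficiently large for each term of such a sequence, we see that $A_\pm$ are continuous.

Suppose that $\kappa\ne0$ and $h\ge h_0>0$. For small $a$, Eq. (8) gives

$$|e_+-e_-|\ge\frac{\bar e\min(1,ah)}{C}\ge\frac{a\bar e}{C},$$

so the term $o(a\bar e)$ in Eq. (20) is a relative error. Now let $a\to0$, with $L$ so large for each $a$ that $a^2L\to\infty$ and that Eq. (29) at this fixed $a$ is already accurate. Comparing it with Eq. (20) shows that $A(a)\sim a^2/2\sigma^2$.

Finally, any sequence of slopes has a convergent subsequence. If its limit is zero, Eq. (20) gives Eq. (2). If its limit is positive and $\theta_+\neq\theta_-$ there, Eq. (29) gives the dominant term, and Eq. (23) shows that the other is negligible. We have proved the following.

**Theorem.** *Let the noise be as in Sec. II. Let $I\subset[0,\max(a_+,a_-))$ be a compact set of slopes such that $\theta_+\ne\theta_-$ on $I\setminus\{0\}$, and assume $\kappa\ne0$ if $0\in I$. Then for every $h_0>0$, as $L\to\infty$,*

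$$\frac{\langle v\rangle}{2L}=\bigl(1+o(1)\bigr)\,A(h/L)\,\frac{e^{-\theta_+L}-e^{-\theta_-L}}{(1-e^{-\theta_+L})(1-e^{-\theta_-L})},\tag{30}$$

*uniformly over all $h\ge h_0$ with $h/L\in I$. The prefactor $A$, given by Eqs. (26) and (28), is positive and continuous. If $\kappa\ne0$, then $A(a)\sim a^2/2\sigma^2$ as $a\to0$.*

At a fixed slope where $\theta_+=\theta_-<\infty$, Eq. (29) still gives $P=(A_+-A_-+o(1))\,e^{-\theta_+L}$.

The same estimates locate the maximum of the current. Put $u=h/\sigma^2$, and consider three cases.

- If $h$ is bounded, Eq. (8) gives $e_+-e_-=8\kappa h^2e^{-2u}/3\sigma^6L+o(1/L)$, which we insert into Eq. (20).
- If $h\to\infty$ and $a\to0$, Eq. (20) gives $L^2|\langle v\rangle|\le Ch^3(1+h)\bar e\to0$.
- If $a\to a_*>0$, the velocity is exponentially small by Eq. (23).

Hence, for every noise of Sec. II,

$$\lim_{L\to\infty}\ \sup_{h>0}\ \left|L^2\langle v\rangle-\frac{2\kappa}{3}\,\frac{u^4}{\sinh^2u}\right|=0 .\tag{31}$$

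The function $u^4/\sinh^2u$ has a single maximum, at the positive root $u_*\approx1.915$ of $\tanh u=u/2$. Its value there is about $1.220$. For $\kappa\neq0$, the optimal barrier height therefore tends to $u_*\sigma^2$.

### F. Intuitive interpretation

The two factors of $A$ have a simple meaning. The factor $\alpha$ measures how strongly a well feeds the exponentially rare population that climbs the slope. The factor $b$ measures how efficiently this population passes the top. The denominator in Eq. (30) matters when the barrier is low, and the particle is spread over the whole period.

For low barriers, Eq. (31) is the curve predicted by a formal third-cumulant correction to the diffusion equation. That prediction survives the corners of the potential because their effects cancel in Eq. (19). For high barriers the current depends on the whole function $\Gamma$. Equation (1) keeps only the contribution to $\Gamma$ of one fixed point, and omits all climbs that are interrupted on the way.

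## IV. Application to the tent and logistic maps

We now consider the two maps of Ref. [3],

$$f(\eta)=\tfrac12-2|\eta|\qquad\text{and}\qquad f(\eta)=\tfrac12-4\eta^2 .$$

They are conjugate through $\eta\mapsto\frac12\sin\pi\eta$, so both noises are Hölder functions of the fair coin shift. A point $\eta$ has the two preimages $\pm\xi(\eta)$, each with probability $1/2$. Here $\xi^2=(\frac12-\eta)^2/4$ for the tent map and $\xi^2=(\frac12-\eta)/4$ for the logistic map. The fixed points are $-1/2$ and, respectively, $1/6$ or $1/4$.

*Both noises are nonlattice.* The tent map has a periodic orbit with $\eta+\frac12=z_j=2^{1-j}/(1+2^{-n})$, $j=1,\dots,n$. The sum of $\eta+\frac12$ over this orbit is $D_n=\sum_jz_j$. For the corresponding logistic orbit it is $D_n=\sum_j\sin^2(\pi z_j/2)$. In both cases $D_n$ is bounded and strictly increasing. A lattice relation, compared with that at the fixed point $-1/2$, would give $kD_n\in2\pi\mathbb Z$ for all $n$. This is impossible.

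*Cumulants.* Since $\mathcal L_0\eta=0$, we have $\sigma^2=\langle\eta^2\rangle$ and $\kappa=3\sum_{n\ge1}\langle\eta_0^2\eta_n\rangle$. Also $\mathcal L_0\eta^2=\xi^2$. For the tent map this gives $\langle\eta_0^2\eta_n\rangle=-4^{-n}/12$. For the logistic map only $\langle\eta_0^2\eta_1\rangle=-1/32$ is nonzero. Equation (31) then yields the following limits as $L\to\infty$.

| Noise | $\sigma^2$ | $\kappa$ | Limit of $L^2\langle v\rangle$ | Optimal $h$ | $L^2\langle v\rangle$ at the optimum |
|---|---|---|---|---|---|
| Tent | $1/12$ | $-1/12$ | $-\dfrac{(12h)^4}{18\sinh^2 12h}$ | $0.160$ | $-0.0678$ |
| Logistic | $1/8$ | $-3/32$ | $-\dfrac{(8h)^4}{16\sinh^2 8h}$ | $0.239$ | $-0.0763$ |

*The exponents never coincide.* Let $t>0$. Consider entire functions of $\eta$ whose power series in $-\eta$ have nonnegative coefficients. The operator $\mathcal L_{-t}$ multiplies by $e^{-t\eta}$, takes the even part, and substitutes $\xi^2(\eta)$ for the squared argument. Each of these operations preserves the class.

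All the functions $\mathcal L_{-t}^n1$ therefore belong to the class. Their normalized limit $r=r_{-t}$ satisfies $r(-\xi)\ge r(\xi)$ for $\xi\ge0$, and so

$$(\mathcal L_{-t}-\mathcal L_t)\,r=\sinh(t\xi)\,[r(-\xi)-r(\xi)]\ge0 .$$

Integrating against $\nu_t$ gives $\Gamma(-t)\ge\Gamma(t)$, with equality only if $r$ is even. If $r$ were even, its eigenvalue equation at a fixed point $\eta^*$ would read $e^{\Gamma(-t)}=\cosh(t\eta^*)$. This cannot hold at both fixed points. Hence $\Gamma(-t)>\Gamma(t)$.

The eigenvalue equation at $\eta=-1/2$ also gives

$$\tfrac12e^{t/2}<e^{\Gamma(-t)}\le\cosh(t/2).\tag{32}$$

Thus $a_-=1/2$, and $\theta_-<\theta_+$ for all $0<a<1/2$. **For both maps, Eq. (30) holds with $A=A_-$, uniformly for $h_0\le h\le a_1L$, for any $h_0>0$ and $a_1<1/2$.**

*Direction of motion.* Equation (30) gives $\langle v\rangle<0$ for $h_0\le h\le L/4$, once $L$ is large. The remaining slopes, $1/4\le a<1/2$, can be treated directly for any $L>1$.

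Both maps satisfy $\eta\le\frac14+\frac13(\eta-f(\eta))$. Any $n$ consecutive kicks therefore sum to at most $n/4+1/3$. Counting from the last time that it was at most $a$ to the right of a given bottom, a particle gets at most $a+1/3<1$ beyond that bottom. It can thus never gain as much as $2L+1$.

On the other hand, a sufficiently long stay of the noise near $-1/2$ moves the particle more than $6L$ to the left. Such stays occur with positive frequency, so $\langle v\rangle<0$. Hence, for all sufficiently large $L$, the particle moves in the negative direction at every height $h_0\le h<L/2$.

*Comparison with the fixed point estimate.* For both maps, Ref. [3] gives the decay rate $\ln2/(\frac12-a)$ per unit of $L$. For the logistic map, the slope $\Lambda=4$ combines with the square root singularity of the density to give this value. Setting $t=\theta_-$ in Eq. (32), we obtain

$$\ln2-\ln(1+e^{-\theta_-})\le\bigl(\tfrac12-a\bigr)\,\theta_-<\ln2 .\tag{33}$$

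At every fixed slope, the fixed point estimate is therefore too small by a factor exponential in $L$. Its exponent becomes accurate as $a\to1/2$, since $\theta_-\to\infty$ there.

## V. Summary and discussion

We have obtained the net barrier crossing probability of a dissipative particle under chaotic kicks, with vanishing relative error, uniformly from low to high barriers. For high barriers the prefactor is the product of a single-well factor and a single-barrier factor. For gentle slopes it reduces to $a^2/2\sigma^2$. For the tent and logistic maps, the unidirectional motion reported in Refs. [2,3] persists over this whole range.

The formula also shows where the dynamical asymmetry of the noise is most effective. The regime of fixed slope studied in Ref. [3] carries an exponentially small current. The largest current is of order $L^{-2}$, and occurs at a barrier height of about twice the variance per kick. It is determined by the third cumulant $\kappa$, which for the two maps considered here arises entirely from correlations in time.

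The result has several limits. We have treated the piecewise linear potential and the exact dynamics (4). We have not covered lattice noise such as the Bernoulli shift, or general non-Markov maps. The relative error in Eq. (30) is not controlled when $h\to0$, or when the slope approaches its largest value or a value at which the two exponents coincide. Finally, the compactness arguments give no rate for the convergence in $L$.

## References

[1] P. Hänggi, P. Talkner, and M. Borkovec, Rev. Mod. Phys. **62**, 251 (1990).

[2] T. Hondou and Y. Sawada, Phys. Rev. Lett. **75**, 3269 (1995).

[3] T. Hondou and Y. Sawada, *Effect of chaotic noise on multistable systems*, Phys. Rev. E **54**, 3149 (1996).

[4] L. Y. Chew and C. Ting, Phys. Rev. E **69**, 031103 (2004).

[5] J. Łuczka, R. Bartussek, and P. Hänggi, Europhys. Lett. **31**, 431 (1995).

[6] P. Reimann, Phys. Rep. **361**, 57 (2002).

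[7] Y. Kifer, Mem. Amer. Math. Soc. **201**, no. 944 (2009).

[8] J. Deser, R. Römer, N. Boers, and C. Kuehn, arXiv:2505.18904 (2025).

[9] P. W. Glynn and W. Whitt, J. Appl. Probab. **31A**, 131 (1994).

[10] S. Karlin and A. Dembo, Adv. Appl. Probab. **24**, 113 (1992).

[11] D. Siegmund, Adv. Appl. Probab. **11**, 701 (1979).

[12] W. Parry and M. Pollicott, *Zeta Functions and the Periodic Orbit Structure of Hyperbolic Dynamics*, Astérisque **187–188** (1990).

[13] D. Siegmund, Ann. Probab. **4**, 914 (1976).

[14] P. Reimann, Phys. Rev. Lett. **86**, 4992 (2001).

[15] H. Kesten, Ann. Probab. **2**, 355 (1974); Y. Guivarc'h and J. Hardy, Ann. Inst. H. Poincaré Probab. Statist. **24**, 73 (1988); S. P. Lalley, Acta Math. **163**, 1 (1989).

[16] C. M. Goldie, Ann. Appl. Probab. **1**, 126 (1991).
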